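# On the $L^p$ norms of traces of solutions of locally solvable vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Berhanu and Hounie that a continuous solution of a locally solvable planar vector field with boundary value in $L^p$ has traces that are locally uniformly bounded in $L^p$. The proof uses one explicit rational kernel and treats all exponents $1\le p\le\infty$ together.

## Introduction

Let $F$ be holomorphic in a rectangle lying above an interval of the real axis, with tempered growth toward that interval. If its weak boundary value belongs to $L^p$, then the functions $F(\cdot+iy)$ remain bounded in $L^p_{\rm loc}$ as $y\searrow0$. This is a local form of a basic fact about Hardy spaces [Du]. Berhanu and Hounie [BH1, Theorem 3.1] proved that it persists when the Cauchy–Riemann operator is replaced by any smooth, locally solvable vector field transversal to the axis. For later developments see [BH2], [HH] and [BCH, Chapter VI].

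The proof in [BH1] uses the Baouendi–Treves approximation theorem to write the solution $f$ as a holomorphic function of a first integral $Z$ on each of a countable family of regions, possibly with cusps. These functions are shown to lie in the Smirnov classes $E^p$ and are estimated by means of the maximal singular Cauchy integral. The case $p=1$ requires conformal mapping and Blaschke factorization, and $p=\infty$ requires a generalized maximum principle. Regions that reach the sides of the rectangle are handled by a pointwise convergence theorem that rests on the FBI transform.

The proof below needs none of these tools. We integrate the closed form $f\,dZ$ against a rational function of $Z$. This function is the Cauchy kernel multiplied by three Möbius factors. Two of them have poles at the vertical reflections of the point of evaluation in the lower and upper boundary curves. The third vanishes where two tangent lines meet, and it is this factor that makes $p=1$ accessible. The outcome is a pointwise bound for $f$ in terms of a positive symmetric kernel whose integrals are at most 2. Apart from elementary real and complex analysis, we use only Lebesgue's differentiation theorem.

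Several ingredients have precedents. Moving the two halves of a Cauchy kernel in opposite directions is the idea behind the usual construction of solutions under condition $(\mathcal P)$; see [T], [HP]. Cauchy kernels composed with a first integral are used, for instance, in [CDM]. Reflecting a pole across a Lipschitz graph to obtain a kernel of Poisson size is a standard device; see [MC], [DL]. Lemma 1.1 is a special case of [BH1, Theorem 1.1], and the two degenerate cases in section 4 correspond to [BH1, Lemmas 2.2 and 2.3]; all three are proved here. We have not seen the kernel (3.2), or this way of proving the theorem, elsewhere.

In section 1 we construct the boundary value. Section 2 contains versions of Cauchy's theorem and of the jump formula, neither of which requires solvability. In section 3 we state the theorem and estimate the kernel, and in section 4 we finish the proof.

## 1. The existence of a boundary value

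Let $0<a<a'$ and $0<b<b'$, and let $\varphi$ be real and smooth on $(-a',a')\times[0,b')$. Set
$$
Z(x,y)=x+i\varphi(x,y),\qquad L=\frac{\partial}{\partial y}-\frac{Z_y}{Z_x}\frac{\partial}{\partial x},
$$
so that $LZ=0$ and $\Re Z_x=1$. Throughout, $f$ is a continuous weak solution of $Lf=0$ in $(-a',a')\times(0,b')$. We assume that there is an integer $N\ge0$ such that, for every compact interval $I\subset(-a',a')$,
$$
\int_I|f(x,y)|\,dx=O(y^{-N}),\qquad y\to0^+. \tag{1.1}
$$
Constants denoted by $C$ may depend on $\varphi$, $N$ and the fixed intervals and cutoff function. Those denoted by $C_f$ may also depend on $f$.

Since $Z_xLu=\partial_y(Z_xu)-\partial_x(Z_yu)$, the equation means that $\iint fZ_xL\psi\,dx\,dy=0$ for all test functions $\psi$. Now let $0<s<t\le b$, and let $\psi$ be smooth on $(-a',a')\times[s,t]$ with compact $x$-support. Multiplying $\psi$ by cutoffs in $y$ that tend to the characteristic function of $(s,t)$, and using the continuity of $f$, we get
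$$
\int (f\psi Z_x)(x,t)\,dx-\int (f\psi Z_x)(x,s)\,dx=\int_s^t\Big(\int fZ_xL\psi\,dx\Big)dy. \tag{1.2}
$$

**Lemma 1.1.** *The limit $bf=\lim_{y\to0^+}f(\cdot,y)$ exists in the sense of distributions. For every compact interval $I\subset(-a',a')$ and all smooth $\psi$ supported in $I$,*
$$
\Big|\int f(x,y)\psi(x)\,dx\Big|\le C_f\|\psi\|_{C^{N+1}},\qquad 0<y\le b. \tag{1.3}
$$

*Proof.* Denote the integral by $T_y\psi$. Formula (1.2), applied to $\psi(x)/Z_x(x,y)$, gives
$$
T_y\psi=T_b\psi-\int_y^bT_t(A_t\psi)\,dt, \tag{1.4}
$$
where $A_t$ is a first order differential operator in $x$ with coefficients smooth up to $t=0$. We claim that
$$
|T_y\psi|\le C_f\,y^{\,j-N-1/2}\|\psi\|_{C^j},\qquad j=0,\dots,N.
$$
For $j=0$ this follows from (1.1). For $j<N$, inserting the $j$-th estimate in (1.4) gives the next one. The estimate for $j=N$ bounds the integrand in (1.4) by $C_ft^{-1/2}\|\psi\|_{C^{N+1}}$, which is integrable on $(0,b)$. Both assertions follow. ∎

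From now on we assume that $bf\in L^1_{\rm loc}$ and write $f(x,0)=bf(x)$. If $\psi$ is smooth up to $y=0$, then $\psi Z_x$ is a continuous function of $y$ with values in $C^{N+1}$. Lemma 1.1 therefore allows us to let $s\to0$, and (1.2) holds for $s=0$ as well.

## 2. Cauchy's theorem and the jump formula

Fix $\rho>0$ with $a+3\rho<a'$, and from now on let $I=[-a-3\rho,a+3\rho]$. Fix a smooth function $\chi$ supported in $I$ and equal to 1 for $|x|\le a+2\rho$. For $0\le y\le b$ and a rational function $k$ with no poles on the curve $Z(I\times\{y\})$, define
$$
J_y(k)=\frac1{2\pi i}\int\chi(x)\,f(x,y)\,k(Z(x,y))\,Z_x(x,y)\,dx .
$$

Let $x_0\in[-a,a]$. The constants $C$ and $C_f$ will not depend on $x_0$ or $y$. We write
$$
r=|x-x_0|,\qquad \|k\|=\sup\{|k(z)|:\ |\Re z-x_0|\ge\rho\}.
$$
All poles will lie on the line $\Re z=x_0$. For a point $\zeta$ on this line,
$$
r+|Z(x_0,y)-\zeta|\le C\,|Z(x,y)-\zeta|,\qquad x\in I,\quad 0\le y\le b. \tag{2.1}
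$$
Indeed, $r\le|Z(x,y)-\zeta|$ and $|Z(x_0,y)-Z(x,y)|\le Cr$.

**Lemma 2.1.** *Let $0\le s<t\le b$. Let $k$ be a rational function whose poles lie on the line $\Re z=x_0$ but not in $Z(\{x_0\}\times[s,t])$. Then*
$$
|J_t(k)-J_s(k)|\le C_f\|k\|.
$$

*Proof.* Since $\Re Z=x$, the function $\psi=\chi\,k(Z)$ is smooth for $s\le y\le t$, and $Z_xL\psi=-Z_y\chi'\,k(Z)$. On the support of $\chi'$ we have $r\ge2\rho$. Hence Cauchy's inequalities on discs of radius $\rho$ bound the $C^{N+1}$ norm in $x$ of $Z_xL\psi$ by $C\|k\|$. Now apply (1.2) and (1.3). ∎

**Lemma 2.2.** *Let $0\le y\le b$, and if $y=0$ assume that $x_0$ is a Lebesgue point of $bf$. Put $w=Z(x_0,y)$ and, for $\epsilon>0$,*
$$
P_\epsilon(z)=\frac1{z-w-i\epsilon}-\frac1{z-w+i\epsilon}=\frac{2i\epsilon}{(z-w)^2+\epsilon^2}.
$$
*If $g$ is rational, has no poles on $Z(I\times\{y\})$ and satisfies $g(w)=1$, then*
$$
\lim_{\epsilon\to0}J_y(gP_\epsilon)=f(x_0,y).
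$$

*Proof.* Write $J_y(gP_\epsilon)=\int f(x,y)q_\epsilon(x)\,dx$, where $q_\epsilon=(2\pi i)^{-1}\chi\,g(Z)P_\epsilon(Z)Z_x$. By (2.1), $|q_\epsilon|$ is at most a constant, depending on $g$, times $\epsilon(r+\epsilon)^{-2}$. Put $c=Z_x(x_0,y)$. The substitution $x=x_0+\epsilon s$ and dominated convergence give
$$
\int q_\epsilon\,dx\ \longrightarrow\ \frac1\pi\int_{-\infty}^\infty\frac{c\,ds}{1+c^2s^2}=1,
$$
where the last integral is computed by residues, using $\Re c=1$.

Next let $u(x)=|f(x,y)-f(x_0,y)|$ and $\omega(R)=R^{-1}\int_{I\cap\{r<R\}}u\,dx$. The function $\omega$ is bounded and tends to 0 as $R\to0$. By Fubini's theorem,
$$
\int_I\frac{\epsilon\,u(x)}{(r+\epsilon)^2}\,dx=\int_0^\infty\frac{2s\,\omega(\epsilon s)}{(1+s)^3}\,ds, \tag{2.2}
$$
and this tends to 0 with $\epsilon$. The two limits prove the lemma. ∎

## 3. Locally solvable vector fields and a rational kernel

A smooth, locally solvable vector field transversal to the $x$-axis can be brought locally, up to a nonvanishing factor, to the form of section 1 by a change of variables that preserves $y$. Local solvability is then expressed by the Nirenberg–Treves condition ([NT], [T]), of which we need the following part:
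$$
\varphi(x,\cdot)\ \text{ is monotone on } [0,b] \text{ whenever } |x|\le a. \tag{$\mathcal P$}
$$
The direction of monotonicity may depend on $x$. This is the setting of [BH1, Theorem 3.1], except that we do not need the normalization $|\varphi_x|<1/2$ made there.

**Theorem 3.1** (Berhanu–Hounie). *Assume $(\mathcal P)$. Let $f$ be a continuous weak solution of $Lf=0$ in $(-a',a')\times(0,b')$ satisfying (1.1). If $bf\in L^p(-a',a')$, where $1\le p\le\infty$, then*
$$
\sup_{0<y<b}\|f(\cdot,y)\|_{L^p[-a,a]}<\infty .
$$

When $\varphi(x,\cdot)$ is monotone for all $|x|<a'$, the conclusion thus holds for every $a<a'$.

We begin the proof by constructing the kernel. Fix $0<y<b$ and $x_0\in[-a,a]$, and set
$$
w=Z(x_0,y),\qquad \ell(x)=\varphi(x,y)-\varphi(x,0),
$$
$$
\delta=\ell(x_0),\qquad \eta=\varphi(x_0,b)-\varphi(x_0,y).
$$
The function $\ell$ is bounded in $C^2(I)$ uniformly in $y$. By $(\mathcal P)$ we have $\delta\eta\ge0$, and
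$$
Z(\{x_0\}\times[0,y])=[w-i\delta,\,w],\qquad Z(\{x_0\}\times[y,b])=[w,\,w+i\eta], \tag{3.1}
$$
where brackets on the right denote segments in $\mathbb C$. This is the only use of $(\mathcal P)$.

Suppose for the rest of this section that $\delta\eta>0$. The reflections of $w$ in the endpoints of $[w-i\delta,w+i\eta]$ are
$$
w_0=w-2i\delta,\qquad w_1=w+2i\eta,
$$
and both lie outside that segment. With $c=Z_x(x_0,y)$ and $\lambda=2i\ell'(x_0)/c$, define
$$
g_0(z)=\frac{w-w_0}{z-w_0},\qquad g_1(z)=\frac{w-w_1}{z-w_1},\qquad h=\lambda+(1-\lambda)g_0 .
$$
Each of these functions equals 1 at $w$. Our kernel is
$$
K(z)=\frac{g(z)}{z-w},\qquad g=g_0\,g_1\,h. \tag{3.2}
$$
It will be compared with the symmetric function
$$
S_y(x_0,x)=\frac{|\ell(x_0)|\,|\ell(x)|}{\big(|x-x_0|+|\ell(x_0)|+|\ell(x)|\big)^3},\qquad x_0,x\in I,
$$
which we take to be 0 when the numerator vanishes.

**Lemma 3.2.** *We have $\|g\|\le C$ and, for $x\in I$,*
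$$
|K(Z(x,b))|\le \frac{C|\eta|}{(r+|\eta|)^2}, \tag{3.3}
$$
$$
|K(Z(x,0))|\le C\,S_y(x_0,x)+C. \tag{3.4}
$$

*Proof.* Since $|c|\ge1$, we have $|\lambda|\le C$. Also $\|g_0\|\le2|\delta|/\rho$ and $\|g_1\|\le2|\eta|/\rho$. Hence $\|g\|\le C$.

Let $z=Z(x,b)$. The point $Z(x_0,b)=w+i\eta$ is at distance $|\eta|$ from $w$ and from $w_1$, and at distance at least $2|\delta|$ from $w_0$. So (2.1) gives
$$
\frac1{|z-w|}\le\frac C{r+|\eta|},\qquad |g_1(z)|\le\frac{C|\eta|}{r+|\eta|},\qquad |g_0(z)|+|h(z)|\le C.
$$
This proves (3.3).

Now let $z=Z(x,0)$. The point $Z(x_0,0)=w-i\delta$ is at distance $|\delta|$ from $w$ and from $w_0$, and at distance at least $2|\eta|$ from $w_1$. So (2.1) gives
$$
\frac1{|z-w|}+\frac1{|z-w_0|}\le\frac C{r+|\delta|},\qquad |g_0(z)|\le\frac{C|\delta|}{r+|\delta|},\qquad |g_1(z)|\le C. \tag{3.5}
$$
To estimate $h$, write it as
$$
h(z)=\frac{2i}{c}\cdot\frac{c\,\delta+\ell'(x_0)(z-w)}{z-w_0}. \tag{3.6}
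$$
With $c_0=Z_x(x_0,0)$ we have
$$
c=c_0+i\ell'(x_0),\qquad z-w=c_0(x-x_0)-i\delta+O(r^2).
$$
The terms $\pm i\delta\ell'(x_0)$ cancel in the numerator of (3.6), and Taylor's formula yields
$$
c\,\delta+\ell'(x_0)(z-w)=c_0\big[\ell(x_0)+\ell'(x_0)(x-x_0)\big]+O(r^2)=c_0\,\ell(x)+O(r^2),
$$
with constants independent of $x_0$ and $y$. Together with (3.5), this gives
$$
|K(z)|\le C\,\frac{|\delta|\,(|\ell(x)|+r^2)}{(r+|\delta|)^3}\le C\,\frac{|\delta|\,|\ell(x)|}{(r+|\delta|)^3}+C .
$$
Finally, $|\ell(x)|\le|\delta|+Cr$, so $r+|\delta|+|\ell(x)|\le C(r+|\delta|)$, and (3.4) follows. ∎

**Example 3.1.** Let $\varphi=xy$, so that all the curves $Z(\cdot,y)$ cross at the origin. Without the factor $h$, the estimates (3.5) give only the majorant $|\ell(x_0)|(r+|\ell(x_0)|)^{-2}$. At $x=0$ this is a multiple of $1/|x_0|$, which is not integrable in $x_0$, so it gives no $L^1$ estimate. Here the numerator in (3.6) equals $yz$, and $h$ vanishes at the crossing point. In general, if $\ell'(x_0)\neq0$, the zero of $h$ is the intersection of the tangent lines at $x_0$ to the curves $Z(\cdot,0)$ and $Z(\cdot,y)$.

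## 4. Conclusion of the proof of Theorem 3.1

### A. A pointwise bound

**Proposition 4.1.** *Assume $(\mathcal P)$. If $x_0\in[-a,a]$ is a Lebesgue point of $bf$, then for all $0<y<b$,*
$$
|f(x_0,y)|\le|bf(x_0)|+C\int_IS_y(x_0,x)\,|bf(x)|\,dx+C_f . \tag{4.1}
$$

*Proof.* Suppose first that $\delta=0$. By (3.1), $Z(x_0,\cdot)$ equals $w$ on $[0,y]$, so Lemma 2.1 applies to $P_\epsilon$ on this interval:
$$
|J_y(P_\epsilon)-J_0(P_\epsilon)|\le C_f\|P_\epsilon\|\le 2C_f\,\epsilon/\rho^2 .
$$
Letting $\epsilon\to0$ and using Lemma 2.2 with $g=1$ at both levels, we get $f(x_0,y)=bf(x_0)$. If $\eta=0$, the same argument on $[y,b]$ gives $f(x_0,y)=f(x_0,b)$, which is bounded by $C_f$. In both cases (4.1) holds.

Suppose now that $\delta\eta>0$. Let $\sigma=\pm1$ be the common sign of $\delta$ and $\eta$. With $g$ as in (3.2), set
$$
k_+(z)=\frac{g(z)}{z-w-i\sigma\epsilon},\qquad k_-(z)=\frac{g(z)}{z-w+i\sigma\epsilon}.
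$$
Then $k_+-k_-=\sigma gP_\epsilon$, and $\|k_\pm\|\le\|g\|/\rho\le C$ for all $\epsilon>0$. The poles of $k_+$ are among $w+i\sigma\epsilon$, $w_0$, $w_1$, so they avoid the first segment in (3.1). Likewise the poles of $k_-$ avoid the second. Applying Lemma 2.1 to $k_+$ on $[0,y]$ and to $k_-$ on $[y,b]$, we obtain
$$
|J_y(gP_\epsilon)|\le|J_y(k_+)|+|J_y(k_-)|\le|J_0(k_+)|+|J_b(k_-)|+C_f,
$$
with $C_f$ independent of $\epsilon$.

Let $\epsilon\to0$. The left side tends to $|f(x_0,y)|$ by Lemma 2.2. The compact curves $Z(I\times\{0\})$ and $Z(I\times\{b\})$ contain none of $w,w_0,w_1$, so $k_\pm\to K$ uniformly on them. Therefore
$$
|f(x_0,y)|\le|J_0(K)|+|J_b(K)|+C_f .
$$
Since $\int_{\mathbb R}|\eta|(r+|\eta|)^{-2}dx=2$, estimate (3.3) gives
$$
|J_b(K)|\le C\max_I|f(\cdot,b)|,
$$
while (3.4) gives
$$
|J_0(K)|\le C\int_IS_y(x_0,x)\,|bf(x)|\,dx+C\|bf\|_{L^1(I)} .
$$
This proves (4.1). ∎

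### B. The $L^p$ bounds

If $\ell(x_0)=0$, then $S_y(x_0,\cdot)=0$. Otherwise
$$
S_y(x_0,x)\le\frac{|\ell(x_0)|}{(|x-x_0|+|\ell(x_0)|)^2}. \tag{4.2}
$$
Thus $\int_IS_y(x_0,x)\,dx\le2$ for every $x_0\in I$, and by symmetry $\int_IS_y(x_0,x)\,dx_0\le2$ for every $x\in I$. It follows that the integral operator with kernel $S_y$ has norm at most 2 on $L^p(I)$ for $1\le p\le\infty$ (Schur's test). For $p=\infty$ this is immediate. For $p<\infty$ it follows by integrating in $x_0$ the Hölder inequality
$$
\Big(\int_IS_y(x_0,x)|u(x)|\,dx\Big)^p\le2^{p-1}\int_IS_y(x_0,x)|u(x)|^p\,dx .
$$

Almost every $x_0$ is a Lebesgue point of $bf$, so taking norms in (4.1) gives
$$
\|f(\cdot,y)\|_{L^p[-a,a]}\le C\|bf\|_{L^p(I)}+C_f,\qquad 0<y<b .
$$
Theorem 3.1 is proved. ∎

**Remark.** The exceptional set in Proposition 4.1 does not depend on $y$. By (4.2) and the identity (2.2), applied with $u=|bf|$ and $\epsilon=|\ell(x_0)|$, we also obtain
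$$
\sup_{0<y<b}|f(x_0,y)|\le C\,M(\mathbf 1_I\,bf)(x_0)+C_f\qquad\text{for a.e. }x_0\in[-a,a],
$$
where $M$ is the Hardy–Littlewood maximal operator.
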